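\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\co{\colon\thinspace}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\MA{\mathrm{MA}_{\aleph_1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Complemented subspaces and the Hahn--Banach property over non-Archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a non-Archimedean Banach space of countable type every closed subspace is complemented, and the Hahn--Banach theorem holds with an arbitrarily small loss for every continuous seminorm. We show that, if ZFC is consistent, neither property can be proved to characterize countable type over $\C_p$. Under Martin's axiom for $\aleph_1$ dense sets, every Banach space of density $\aleph_1$ has an almost orthogonal basis, and so has both properties. Under Jensen's diamond principle there is a nonseparable space with both properties which contains no copy of $c_0(\omega_1)$. In particular, whether every nonseparable Banach space over $\C_p$ contains an uncountable $t$-orthogonal set is independent of ZFC. Over a suitable field of Hahn series, the failure of the continuum hypothesis alone gives a counterexample for the Hahn--Banach property.
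\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a field which is complete with respect to a nontrivial non-Archimedean absolute value. A seminormed $K$-vector space is \emph{of countable type} if it has a dense subspace of countable dimension. Such spaces are well understood, because an approximate Gram--Schmidt process is available in them. Given $0<t<1$, one constructs vectors $v_1,v_2,\ldots$ with dense span which are \emph{$t$-orthogonal}, in the sense that
\[ \Big\|\sum_i\lambda_iv_i\Big\|\geq t\max_i\|\lambda_iv_i\| \]
for all finite linear combinations. Each step of the process loses a factor slightly larger than $1$, and the factors can be chosen to have a convergent product. It follows that every closed subspace of a Banach space of countable type is complemented, and that bounded linear functionals extend from subspaces with an arbitrarily small increase in norm. See \cite{vdP}, \cite{vR}, \cite{PS} for this theory.

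When the valuation is discrete, countability plays no role: every Banach space is isomorphic to some $c_0(I)$ \cite{Se}. When the valuation is dense, the argument above stops at the first uncountable ordinal, since an uncountable product of numbers larger than $1$ diverges. Its conclusions can indeed fail. Ingleton \cite{In} showed that the exact Hahn--Banach theorem holds precisely when $K$ is spherically complete, which $\C_p$ is not. Over a field that is not spherically complete, $\ell^\infty/c_0$ has no nonzero continuous functional at all \cite[Chapter 4]{vR}.

This raises the question of whether the good behavior of spaces of countable type characterizes them. We consider three versions, for a Banach space $E$ over a densely valued field $K$.
\begin{itemize}
\item[(Q1)] If every closed subspace of $E$ is complemented, is $E$ of countable type?
\item[(Q2)] If $K$ is not spherically complete and $E$ is strongly polar, is $E$ of countable type?
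\item[(Q3)] If, for every $t>0$, every $t$-orthogonal set of nonzero vectors in $E$ is countable, is $E$ of countable type?
\end{itemize}
Here \emph{strongly polar} is Schikhof's term \cite{Sc} for the Hahn--Banach property: for every continuous seminorm $p$ and every $\theta>1$, a functional $f$ on a subspace with $|f|\leq p$ has an extension to $E$ with $|f|\leq\theta p$. Question (Q1) is a non-Archimedean counterpart of the complemented subspace problem, which Lindenstrauss and Tzafriri \cite{LT} solved over $\R$. It belongs to the structure theory developed in van Rooij's book \cite{vR}, while (Q2) goes back to Schikhof's theory of polar spaces \cite{Sc}, \cite[Chapter 4]{PS}. As far as we know, all three questions have remained open.

\subsection{Outline of the paper and summary of main results}

We call $K$ \emph{admissible} if it is complete, densely valued and separable as a metric space. Examples are $\C_p$, and the Novikov field with rational exponents and coefficients in a countable field. Admissible fields are never spherically complete. Over them, being of countable type is the same as being separable.

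After some preliminaries in Section \ref{prelim}, we show in Section \ref{masect} that Martin's axiom extends the classical theory by one cardinal.

\begin{theorema}
Assume $\MA$, and let $K$ be admissible. For every Banach space $E$ over $K$ of density $\aleph_1$ and every $t\in(0,1)$, there are vectors $v_\alpha$ $(\alpha<\omega_1)$ with dense span such that
\[ t\max_\alpha|\lambda_\alpha|\leq\Big\|\sum_\alpha\lambda_\alpha v_\alpha\Big\|\leq\max_\alpha|\lambda_\alpha| \]
for all finite linear combinations. Thus $E\cong c_0(\omega_1)$. Moreover $E$ is strongly polar, and all of its closed subspaces are complemented.
\end{theorema}

Under the continuum hypothesis (CH) the space $c_0(\omega_1)$ has neither of the last two properties; see Remark \ref{chrem}. In Section \ref{diamondsect} we nevertheless construct a counterexample, of a quite different kind, from the principle $\diamondsuit$, which implies CH.

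\begin{theoremb}
Assume $\diamondsuit$, and let $K$ be admissible. There is a Banach space $E$ over $K$ of density $\aleph_1$ such that:
\begin{itemize}
\item[(i)] $E$ is strongly polar;
\item[(ii)] every closed subspace of $E$ is complemented;
\item[(iii)] for every closed subspace $Y$, either $Y$ or $E/Y$ is separable;
\item[(iv)] $E$ contains no uncountable $t$-orthogonal set of nonzero vectors, for any $t>0$.
\end{itemize}
\end{theoremb}

Both $\MA$ and $\diamondsuit$ are consistent relative to ZFC \cite{Ku}, and every nonseparable Banach space over an admissible field has a closed subspace of density $\aleph_1$. So we obtain the following.

\begin{cor}
Suppose that ZFC is consistent. For $K=\C_p$, the answer to (Q3) is independent of ZFC, and ZFC does not prove a positive answer to (Q1) or to (Q2).
\end{cor}

If one is free to choose the field, a much weaker hypothesis than $\MA$ suffices for (Q2). This is proved in Section \ref{fieldsect}.

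\begin{theoremc}
Assume that CH fails. There is a complete valued field $K$ of cardinality $2^{\aleph_0}$, not spherically complete, over which every Banach space with a dense subspace of dimension at most $\aleph_1$ is strongly polar. In particular $c_0(\omega_1)$ is strongly polar over $K$.
\end{theoremc}

\begin{remark}
We do not obtain counterexamples to (Q1) or (Q2) in ZFC alone, and we do not prove that positive answers to these two questions are consistent. By Theorems B and C, a positive answer to (Q2) for all fields could hold only in a model where CH is true and $\diamondsuit$ is false.
\end{remark}

The set-theoretic strategies that we use have well-known precedents. Building a basis from finite approximations under $\MA$ is modeled on Shelah's treatment of the Whitehead problem \cite{Sh74}, and is related to Todorcevic's construction of uncountable biorthogonal systems in real Banach spaces \cite{To}. The use of $\diamondsuit$ to build a nonseparable real Banach space with little uncountable structure is due to Shelah \cite{Sh78}.

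The specifically non-Archimedean input is as follows. For Theorem A, two finite almost orthogonal families can be merged with almost no loss, provided that they have a common good approximation from a lower subspace and induce almost the same quotient norm. For Theorem B, a new vector can be adjoined as the pseudo-limit of a sequence chosen so that each of countably many given seminorms has only one possible continuation. A single correct guess then determines a seminorm on the whole space.

\section{Approximate orthogonality}\label{prelim}

All seminorms satisfy the strong triangle inequality. We will constantly use its consequence that $p(x+y)=p(x)$ when $p(y)<p(x)$. For a subspace $W$ we write
\[ \dist_p(x,W)=\inf_{w\in W}p(x-w), \]
omitting the subscript when $p$ is the given norm. The facts in this section are standard (cf.\ \cite{vR}, \cite{PS}), and we include proofs in the forms that we need.

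\begin{lemma}\label{orth}
Let $\theta\geq1$ and suppose that $p(y)\leq\theta\dist_p(y,W)$. Then for all $w\in W$ and $\lambda\in K$,
\[ \max\{p(w),p(\lambda y)\}\leq\theta\,p(w+\lambda y). \]
\end{lemma}

\begin{proof}
The bound on $p(\lambda y)$ is the hypothesis. The bound on $p(w)$ follows by writing $w=(w+\lambda y)-\lambda y$.
\end{proof}

\begin{lemma}\label{gs}
Let $\theta>1$.
\begin{itemize}
\item[(i)] A normed space of at most countable dimension has a $\theta^{-1}$-orthogonal Hamel basis, beginning with any prescribed nonzero vector.
\item[(ii)] Let $Q$ be a vector space of at most countable dimension, $y\co Q\to V$ a linear map to a normed space, and $W\leq V$ a subspace. If $N(a)=\dist(ya,W)$ is a norm on $Q$, then there is a linear map $z\co Q\to W$ with $\|ya-za\|\leq\theta N(a)$ for all $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\theta_n>1$ with $\prod_n\theta_n\leq\theta$. Finite-dimensional subspaces are closed. So by subtracting from each member of a basis a combination of its predecessors, we obtain a basis $(a_n)$ with
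\[ \|a_n\|\leq\theta_n\dist(a_n,\spn\{a_1,\ldots,a_{n-1}\}). \]
Repeated use of Lemma \ref{orth} gives (i). For (ii), take a $\theta^{-1/2}$-orthogonal basis $(a_n)$ of $(Q,N)$, and choose $za_n\in W$ with $\|ya_n-za_n\|\leq\theta^{1/2}N(a_n)$.
\end{proof}

\begin{dfn}
A seminorm $p$ on $V$ is \textbf{polar} if, whenever $p(e)>0$ and $\theta>1$, there is a linear functional $g$ with $g(e)=1$ and $|g|\leq\theta p/p(e)$.
\end{dfn}

\begin{lemma}\label{polar}
If every continuous seminorm on $E$ is polar, then $E$ is strongly polar.
\end{lemma}

\begin{proof}
Let $f\neq0$ be a functional on a subspace with $|f|\leq p$, and choose $e$ with $f(e)=1$. The continuous seminorm $q=\dist_p(\cdot,\ker f)$ has $q(e)\geq1$. A functional $g$ with $g(e)=1$ and $|g|\leq\theta q/q(e)$ vanishes on $\ker f$. Hence it extends $f$, and $|g|\leq\theta p$.
\end{proof}

By a \textbf{$t$-orthogonal basis} of a Banach space we mean a $t$-orthogonal family of nonzero vectors with dense span. Lemma \ref{gs}(i) provides one, for every $t<1$, in every Banach space of countable type. For a seminorm $p$ on $E$, let $E_p$ be the completion of $E/\ker p$.

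\begin{lemma}\label{basis}
Let $E$ be a Banach space.
\begin{itemize}
\item[(i)] If $E_p$ has a $t$-orthogonal basis for every $t<1$, then $p$ is polar.
\item[(ii)] If $Y\leq E$ is closed and $E/Y$ has a $t$-orthogonal basis for some $t>0$, then $Y$ is complemented.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), expand the image of $e$ as a convergent sum $\sum\lambda_iv_i$. Some term has $p(\lambda_iv_i)\geq p(e)$, and $\lambda_i^{-1}$ times the $i$th coordinate functional is bounded by $t^{-1}p/p(e)$. For (ii), lift each basis vector to a vector of at most twice its norm. This defines a bounded linear section of $E\to E/Y$.
\end{proof}

In Sections \ref{masect} and \ref{diamondsect}, $K$ is admissible and $K^0\subset K$ is a countable dense subfield. Given linearly independent vectors $x_\alpha$ $(\alpha<\omega_1)$, we write $V$ for their $K$-span and $V_\alpha$ for the $K$-span of $\{x_\xi\mid\xi<\alpha\}$. The corresponding $K^0$-spans are denoted $V^0$ and $V^0_\alpha$. Thus $V_\alpha^0$ is countable, and is dense in $V_\alpha$ for every seminorm.

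\section{Bases from Martin's axiom}\label{masect}

Recall that a partial order is \emph{ccc} if every uncountable subset contains two distinct elements with a common extension. The axiom $\MA$ says that, given $\aleph_1$ dense subsets of a ccc partial order, there is a filter meeting all of them. We also use the $\Delta$-system lemma and Fodor's pressing down lemma; see \cite[Chapter II]{Ku}.

\subsection{Finite approximations to a basis}

Let $E$ and $t$ be as in Theorem A. Enumerate a dense subset of $E$ in order type $\omega_1$, and discard each vector lying in the closed span of its predecessors. Since $E$ is not separable, we are left with a family $(x_\alpha)_{\alpha<\omega_1}$ such that $V$ is dense in $E$ and $\dist(x_\alpha,V_\alpha)>0$ for every $\alpha$.

\begin{dfn}
Let $\PP$ be the set of families $\sigma=(v_\alpha)_{\alpha\in\dom\sigma}$, indexed by finite subsets of $\omega_1$, such that for every $\alpha\in\dom\sigma$ we have $v_\alpha\in V^0_{\alpha+1}$, $\|v_\alpha\|\leq1$, and
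\[ d_\alpha(\sigma):=\dist\big(v_\alpha,\;V_\alpha+\spn\{v_\beta\mid\beta\in\dom\sigma,\ \beta>\alpha\}\big)>t. \]
We order $\PP$ by extension.
\end{dfn}

Since $v_\beta\in V_\alpha$ for $\beta<\alpha$, the definition has the following consequence. If all $d_\alpha(\sigma)$ are at least $\tau$, then for any ordinal $\xi$,
\begin{equation}\label{lower}
\dist\Big(\sum_{\alpha\in\dom\sigma,\ \alpha\geq\xi}\lambda_\alpha v_\alpha,\;V_\xi\Big)\geq\tau\max_\alpha|\lambda_\alpha|.
\end{equation}

\begin{lemma}\label{dense}
For every $\xi<\omega_1$, each $\sigma\in\PP$ has an extension whose domain contains $\xi$.
\end{lemma}

\begin{proof}
Assume that $\xi\notin\dom\sigma$. Choose $\tau\in(t,1]$ with all $d_\alpha(\sigma)\geq\tau$, and $\theta>1$ with $\tau/\theta^2>t$. Let $U$ be the span of the $v_\beta$ with $\beta>\xi$. For $v\in V_\xi$ and $u\in U$, (\ref{lower}) gives $\|x_\xi-v-u\|\geq\tau\|u\|$, and hence
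\begin{equation}\label{xv}
\|x_\xi-v\|\leq\tau^{-1}\|x_\xi-v-u\|.
\end{equation}
In particular $r=\dist(x_\xi,V_\xi+U)$ is positive. Choose $v\in V_\xi^0$ and $u\in U$ such that $w=x_\xi-v-u$ has $\|w\|\leq\theta r$. Since the valuation is dense, there is $\mu\in K^0$ with
\[ \frac{\tau}{\theta^2r}\leq|\mu|\leq\frac{\tau}{\theta r}. \]
Extend $\sigma$ to $\sigma'$ by setting $v_\xi=\mu(x_\xi-v)$. By (\ref{xv}) we have $\|v_\xi\|\leq1$, and $d_\xi(\sigma')=|\mu|r\geq\tau/\theta^2$.

For $\alpha>\xi$ the number $d_\alpha$ is unchanged. For $\alpha<\xi$, both $v_\alpha$ and the subspace defining $d_\alpha(\sigma)$ lie in $V_\xi+U$. That subspace contains $V_\alpha$ and $U$, and adjoining $v_\xi$ to it is the same as adjoining $w$. Lemma \ref{orth}, applied to $w$ and $V_\xi+U$, therefore gives $d_\alpha(\sigma')\geq\tau/\theta$. So $\sigma'\in\PP$.
\end{proof}

\subsection{Amalgamation}

\begin{prop}\label{ccc}
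The partial order $\PP$ is ccc.
\end{prop}

\begin{proof}
Let $\sigma_i$ $(i<\omega_1)$ be distinct elements of $\PP$. Only countably many elements of $\PP$ have a given domain. Using the $\Delta$-system lemma and passing to a subfamily, we may thus assume the following.
\begin{itemize}
\item $\dom\sigma_i=R\cup B_i$, where the $B_i$ all have the same size $m\geq1$.
\item For $i<j$, every element of $R$ precedes every element of $B_i$, and every element of $B_i$ precedes every element of $B_j$.
\item The $\sigma_i$ agree on $R$.
\item There is $\tau>t$ with $d_\alpha(\sigma_i)\geq\tau$ for all $i$ and $\alpha$.
\end{itemize}
Fix $\theta>1$ with $\tau/\theta^2>t$. Let $y_i\co K^m\to V$ send the standard basis to the vectors of $\sigma_i$ indexed by $B_i$. Let $W_i=V_{\nu_i}$, where $\nu_i$ is the least ordinal exceeding all elements of $R\cup\bigcup_{h<i}B_h$. Thus $\nu_i\leq\min B_i$, and $W_i=\bigcup_{h<i}W_h$ when $i$ is a limit ordinal. By (\ref{lower}),
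\[ N_i(a):=\dist(y_ia,W_i)\geq\tau\max_l|a_l|, \]
so $N_i$ is a norm on $K^m$. Lemma \ref{gs}(ii) gives a linear map $z_i\co K^m\to W_i$ with
\[ \|y_ia-z_ia\|\leq\theta N_i(a). \]
This inequality persists if the images under $z_i$ of the standard basis vectors are moved by at most $\tau$. We may therefore take those images in $V^0_{\nu_i}$.

If $i$ is a limit ordinal, the image of $z_i$ lies in $W_h$ for some $h<i$. By Fodor's lemma, one value of $h$ works for uncountably many $i$. As $V^0_{\nu_h}$ is countable, uncountably many of the $z_i$ are equal to a single map $z$.

Next, Lemma \ref{gs}(i) and a small perturbation show that every norm $N$ on $K^m$ satisfies $N'\leq N\leq\theta N'$ for some norm $N'=\max_l r_l|\varphi_l|$, with rational $r_l$ and linear forms $\varphi_l$ defined over $K^0$. There are only countably many such $N'$. Hence we can find $i<j$ with $z_i=z_j=z$ and $N_i\leq\theta N_j$. For every $a\in K^m$ we then have
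\begin{equation}\label{replace}
\|y_ja-za\|\leq\theta N_j(a),\qquad\|y_ja-y_ia\|\leq\theta^2N_j(a).
\end{equation}

We claim that $\sigma=\sigma_i\cup\sigma_j$ belongs to $\PP$. For $\alpha\in B_j$ we have $d_\alpha(\sigma)=d_\alpha(\sigma_j)$. For $\alpha\in R\cup B_i$, the number $d_\alpha(\sigma)$ is the infimum of the norms of the vectors
\[ w=v_\alpha+v+y_ja, \]
where $a\in K^m$ and $v$ lies in the subspace defining $d_\alpha(\sigma_i)$. Since $v_\alpha+v\in W_j$, we have $\|w\|\geq N_j(a)$. Set
\[ w'=\begin{cases}v_\alpha+v+y_ia&\text{if }\alpha\in R,\\ v_\alpha+v+za&\text{if }\alpha\in B_i.\end{cases} \]
By (\ref{replace}), $\|w'\|\leq\theta^2\|w\|$. In both cases $w'-v_\alpha$ lies in the subspace defining $d_\alpha(\sigma_i)$; in the second case this is because $za\in W_i\subset V_\alpha$. So $\|w'\|\geq\tau$, and $d_\alpha(\sigma)\geq\tau/\theta^2>t$.
\end{proof}

\begin{proof}[Proof of Theorem A]
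By Lemma \ref{dense}, Proposition \ref{ccc} and $\MA$, there is a family $(v_\alpha)_{\alpha<\omega_1}$ each of whose finite subfamilies is contained in an element of $\PP$. The asserted inequalities follow from (\ref{lower}) and $\|v_\alpha\|\leq1$. Since $v_\alpha\in V_{\alpha+1}\setminus V_\alpha$, transfinite induction shows that the $v_\alpha$ span $V$.

Every quotient $E/Y$, and every space $E_p$ with $p$ continuous, has density at most $\aleph_1$. By what we have just proved, or by Lemma \ref{gs}(i) in the separable case, these spaces have $t$-orthogonal bases for all $t<1$. The remaining assertions now follow from Lemmas \ref{polar} and \ref{basis}.
\end{proof}

\section{A space with few seminorms}\label{diamondsect}

We now prove Theorem B. Let $V$ be an abstract vector space with basis $(x_\alpha)_{\alpha<\omega_1}$. We will define a norm on $V$ by recursion, together with a family of bounded projections, and $E$ will be the completion.

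\subsection{Predictions}

Write $\N=\{1,2,\ldots\}$. Limit ordinals are understood to be nonzero. The projections will be indexed by
\[ I=\{(\delta,k)\mid\delta<\omega_1\text{ is a limit ordinal},\ k\in\N\}, \]
and those available at stage $\beta$ by the countable set
\[ I_\beta=\{(\delta,k)\in I\mid\delta+\omega\leq\beta\}. \]
The projection $\pi_{\delta,k}$ will have image $V_\delta$ and norm at most
\[ c_k=\prod_{j\geq0}\big(1+2^{-\max(j,k)}\big). \]
Note that $\log c_k\leq(k+2)2^{-k}$, so $c_k\to1$. For a finite set $G\subset I$, let $N(G)$ be the common kernel of the projections indexed by $G$.

Consider the set
\[ X=(V^0\times\Q)\sqcup(\N\times I). \]
It is the continuous increasing union of the countable sets
\[ X_\gamma=(V^0_\gamma\times\Q)\sqcup\Big(\N\times\bigcup_{\beta<\gamma}I_\beta\Big). \]
The principle $\diamondsuit$ provides sets $A_\gamma\subset X_\gamma$ such that, for every $A\subset X$, the set $\{\gamma\mid A\cap X_\gamma=A_\gamma\}$ is stationary in $\omega_1$ \cite[Chapter II]{Ku}.

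Suppose that $p$ is a seminorm and $(F_l)_{l\in\N}$ is a sequence of finite subsets of $I$. Their \emph{code} consists of the pairs $(v,r)\in V^0\times\Q$ with $v$ in the domain of $p$ and $p(v)<r$, together with the pairs $(l,i)$ with $i\in F_l$. A seminorm on $V_\gamma$ is determined by its code.

\begin{dfn}
Let $\gamma$ be a limit ordinal, and suppose that the norm on $V_\gamma$ has been defined. If $A_\gamma$ is the code of a continuous seminorm $p$ on $V_\gamma$ and a sequence $(F_l)$ of finite subsets of $I_\gamma$, we call $(p,(F_l))$ the \textbf{prediction made at $\gamma$}.
\end{dfn}

The seminorm of a prediction will be extended to $V_\beta$ at every later stage $\beta$. A prediction is \textbf{active} at $\beta$ if, for every finite $G\subset I_\beta$ and every $\theta>1$,
\begin{equation}\label{active}
\text{there is }u\in N(G)\cap V_\beta\text{ with }\|u\|\leq\theta\text{ and }p(u)>1.
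\end{equation}
We treat the norm itself as one more prediction, with all $F_l$ empty. Lemma \ref{tails} below shows inductively that it is always active.

\subsection{The construction}

Give $V_\omega$ the maximum norm with respect to the basis $(x_n)_{n<\omega}$. At limit stages we take unions of the norms, seminorms and projections already defined. It remains to describe how a vector is adjoined, and how new projections are introduced.

\subsubsection*{Adjoining $x_\beta$}
Let $\beta\geq\omega$. List in a sequence all pairs consisting of a prediction active at $\beta$ and a vector $d\in V^0_\beta$. Fix also an enumeration of $I_\beta$. We define vectors $s_n\in V_\beta$, numbers $\rho_n>1$ and finite sets $G_n\subset I_\beta$, starting with $s_0=0$, $\rho_1=2$ and $G_1=\varnothing$.

Let the $n$th pair consist of $(p,(F_l))$ and $d$. By (\ref{active}) there is $u\in N(G_n)\cap V_\beta$ with $\|u\|\leq\rho_n$ and $p(u)>1$. At least one of the two choices $s_n=s_{n-1}$ and $s_n=s_{n-1}+u$ satisfies $p(s_n-d)>1$, and we make such a choice. Then choose $l$ and $\rho_{n+1}$ with
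\begin{equation}\label{gap}
1<\rho_{n+1}\leq\min\{\rho_n,1+1/n\},\qquad(1+2^{-l})\rho_{n+1}<p(s_n-d).
\end{equation}
Let $G_{n+1}$ be the union of $G_n$, this $F_l$, and the first $n$ elements of $I_\beta$.

For $m\geq n$ we have $s_m-s_n\in N(G_{n+1})$ and $\|s_m-s_n\|\leq\rho_{n+1}$. Given $v\in V_\beta$, choose $d\in V^0_\beta$ with $\|v-d\|\leq1$, and let $n$ be the step at which the norm and $d$ were treated. Then (\ref{gap}) shows that
\[ \|s_m-v\|=\|s_n-d\|>1\qquad\text{for all }m\geq n. \]
We may therefore extend the norm to $V_{\beta+1}$ by
\[ \|\lambda x_\beta+v\|=\lim_m\|\lambda s_m+v\|. \]
This is a norm, since it is a limit of seminorms and
\begin{equation}\label{far}
\|x_\beta-v\|>1\qquad(v\in V_\beta).
\end{equation}

For each $i\in I_\beta$ the sequence $\pi_i(s_m)$ is eventually constant, and we let $\pi_i(x_\beta)$ be its eventual value. This extends $\pi_i$ to a projection with the same image and the same bound. By construction,
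\begin{equation}\label{tail}
x_\beta-s_n\in N(G_{n+1}),\qquad\|x_\beta-s_n\|\leq\rho_{n+1}.
\end{equation}
We call the vectors $x_\beta-s_n$ the \emph{tails} of $x_\beta$. Since $\rho_n\to1$ and $\bigcup_nG_n=I_\beta$, there are tails of norm arbitrarily close to $1$ in $N(G)$, for any finite $G\subset I_\beta$.

Finally, extend the seminorm of every prediction, active or not, by
\[ p(\lambda x_\beta+v)=\limsup_m p(\lambda s_m+v). \]
This preserves any bound $p\leq C\|\cdot\|$.

\subsubsection*{Introducing projections}
Let $\delta$ be a limit ordinal. The following is done at stage $\delta+\omega$, before $x_{\delta+\omega}$ is adjoined. Observe that $I_{\delta+j}=I_\delta$ for $j<\omega$. For $j\geq0$ and $l\geq1$, choose a tail $y_{j,l}$ of $x_{\delta+j}$ such that:
\begin{itemize}
\item $\|y_{j,l}\|\leq1+2^{-l}$;
\item $y_{j,l}$ is killed by the projections indexed by the first $l$ elements of $I_\delta$;
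\item $y_{j,l}\in N(F_l)$, if a prediction $(p,(F_l))$ was made at $\delta$.
\end{itemize}
For each $k$ the vectors $y_{j,\max(j,k)}$ $(j\geq0)$ span an algebraic complement of $V_\delta$ in $V_{\delta+\omega}$. Let $\pi_{\delta,k}$ be the projection onto $V_\delta$ along this complement. By (\ref{far}), $\dist(y_{j,l},V_{\delta+j})\geq1$. Repeated use of Lemma \ref{orth} then gives $\|\pi_{\delta,k}\|\leq c_k$.

\begin{lemma}\label{tails}
Let $\omega\leq\gamma<\beta$, let $G\subset I_\beta$ be finite, and let $\theta>1$. For some $\xi\in[\gamma,\beta)$, there is a tail of $x_\xi$ which lies in $N(G)$ and has norm at most $\theta$. Moreover the norm is active at every stage $\beta\geq\omega$.
\end{lemma}

\begin{proof}
If $\beta$ is not of the form $\delta+\omega$ with $\delta$ a limit ordinal, then $G\subset I_\xi$ for some $\xi\in[\gamma,\beta)$, and we apply (\ref{tail}) at stage $\xi$. If $\beta=\delta+\omega$, take $y_{j,j}$ with $j$ large. It is killed by $\pi_{\delta,k}$ for all $k\leq j$, and by the projections indexed by the first $j$ elements of $I_\delta$.

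By (\ref{far}) all tails have norm greater than $1$, so the norm is active at each $\beta>\omega$. It is active at $\omega$ because $I_\omega$ is empty and the valuation is dense.
\end{proof}

The proof of the lemma at $\beta$ uses only objects defined before $x_\beta$ is adjoined. So the recursion is well defined, and it produces a norm and projections on all of $V$. Let $E$ be the completion, and extend the projections by continuity. By (\ref{far}), $E$ has density exactly $\aleph_1$.

\subsection{Continuous seminorms on $E$}

For a continuous seminorm $p$ on $E$, define
\[ \kappa(p)=\inf_{G\subset I\text{ finite}}\ \ \sup_{0\neq v\in N(G)\cap V}\frac{p(v)}{\|v\|}. \]

\begin{lemma}\label{small}
If $\kappa(p)=0$, then $E_p$ is separable.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose a finite $G$ with $p\leq\epsilon\|\cdot\|$ on $Z=N(G)\cap V$. The subspace $Z$ is closed in $V$. It has at most countable codimension, since each $V_\delta$ has countable dimension. Applying Lemma \ref{gs}(ii) to an algebraic complement of $Z$, we obtain a decomposition $V=W_\epsilon\oplus Z$ whose two projections have norm at most $2$. Thus
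\[ \dist_p(v,W_\epsilon)\leq2\epsilon\|v\|\qquad(v\in V). \]
The subspace $\sum_nW_{1/n}$ has at most countable dimension, and is $p$-dense in $V$ and hence in $E$.
\end{proof}

\begin{prop}\label{large}
If $\kappa(p)=1$, there are arbitrarily large limit ordinals $\gamma<\omega_1$ such that, for all $x\in E$ and $k\in\N$,
\begin{equation}\label{concl}
\dist(x,V_\gamma)\leq p(x)\qquad\text{and}\qquad p(\pi_{\gamma,k}x)\leq c_k^2\,p(x).
\end{equation}
\end{prop}

\begin{proof}
Choose finite sets $F_l\subset I$ such that
\begin{equation}\label{upper}
p\leq(1+2^{-l})\|\cdot\|\quad\text{on }N(F_l)\cap V.
\end{equation}
Since $\kappa(p)=1$ and the valuation is dense, for every finite $G\subset I$ and rational $\theta>1$ there is $u(G,\theta)\in N(G)\cap V$ with $\|u(G,\theta)\|\leq\theta$ and $p(u(G,\theta))>1$.

If $\gamma$ is a limit of limit ordinals, then $I_\gamma=\bigcup_{\beta<\gamma}I_\beta$. Hence there is a closed unbounded set of such $\gamma$ for which all $F_l$ lie in $I_\gamma$, and $u(G,\theta)\in V_\gamma$ whenever $G\subset I_\gamma$. By $\diamondsuit$, for arbitrarily large $\gamma$ in this set the prediction made at $\gamma$ is $(p|_{V_\gamma},(F_l))$. Fix such a $\gamma$.

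We claim that the following hold for every $\beta\geq\gamma$, where $(s_m)$ denotes the sequence used to adjoin $x_\beta$.
\begin{itemize}
\item[(a)] The seminorm of this prediction agrees with $p$ on $V_\beta$.
\item[(b)] The prediction is active at $\beta$.
\item[(c)] For each $v\in V_\beta$, we have $p(x_\beta-v)=p(s_m-v)>1$ for all large $m$.
\end{itemize}
We argue by induction on $\beta$. For $\beta=\gamma$, statements (a) and (b) hold by the choice of $\gamma$. For $\beta>\gamma$, statement (a) follows from (a) and (c) at earlier stages and the rule for extending predictions. Statement (b) follows from Lemma \ref{tails}, because by (c) every tail $u$ of an $x_\xi$ with $\gamma\leq\xi<\beta$ has $p(u)>1$.

To deduce (c) at $\beta$, choose $d\in V^0_\beta$ with $p(v-d)\leq1$. By (b), this prediction and $d$ were treated at some step $n$. Let $l$ be the integer chosen at that step. For $m\geq n$, (\ref{tail}) gives $x_\beta-s_m\in N(F_l)$. So (\ref{upper}), (\ref{gap}) and (a) yield
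\[ p(x_\beta-s_m)\leq(1+2^{-l})\rho_{n+1}<p(s_n-d). \]
In the sum
\[ x_\beta-v=(x_\beta-s_n)+(s_n-d)+(d-v), \]
the middle term is thus strictly largest. It follows that $p(x_\beta-v)=p(s_n-d)>1$, and then that $p(s_m-v)=p(x_\beta-v)$ for all $m\geq n$. This proves the claim.

We prove the first inequality of (\ref{concl}) on $V_\beta$ by induction on $\beta\geq\gamma$. It is trivial on $V_\gamma$, and it passes to unions. At a successor step it suffices, by homogeneity, to consider $x=x_\beta-v$ with $v\in V_\beta$. For large $m$,
\[ \dist(x,V_\gamma)\leq\max\{\|x_\beta-s_m\|,\dist(s_m-v,V_\gamma)\}\leq\max\{\rho_{m+1},p(s_m-v)\}=p(x), \]
where the last equality uses (c) and $\rho_m\to1$.

For the second inequality, consider the tails $y_{j,l}$ used to define $\pi_{\gamma,k}$. They lie in $N(F_l)$, so (\ref{upper}) and (c) give
\[ p(y_{j,l})\leq(1+2^{-l})^2,\qquad\dist_p(y_{j,l},V_{\gamma+j})\geq1. \]
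Repeated use of Lemma \ref{orth} proves the inequality on $V_{\gamma+\omega}$. Suppose that it holds on $V_\beta$, where $\beta\geq\gamma+\omega$. Then for $v\in V_\beta$ and large $m$,
\[ p(\pi_{\gamma,k}(x_\beta-v))=p(\pi_{\gamma,k}(s_m-v))\leq c_k^2\,p(s_m-v)=c_k^2\,p(x_\beta-v). \]
So both inequalities hold on $V$, and by continuity on $E$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $E_\gamma$ for the closure of $V_\gamma$. Every element of $E$ lies in some $E_\gamma$.

(i) Let $p$ be a continuous seminorm. If $\kappa(p)=0$, then $p$ is polar by Lemmas \ref{small} and \ref{basis}. Otherwise, multiply $p$ by a positive real number so that $\kappa(p)=1$. Given $e$ with $p(e)>0$, choose $\gamma$ as in Proposition \ref{large} with $e\in E_\gamma$. Since $E_\gamma$ is separable, for every $\theta>1$ it carries a functional $g$ with $g(e)=1$ and $|g|\leq\theta p/p(e)$. The functional $g\circ\pi_{\gamma,k}$ takes the value $1$ at $e$ and is bounded by $\theta c_k^2\,p/p(e)$. As $\theta c_k^2$ can be made arbitrarily close to $1$, the seminorm $p$ is polar. Now apply Lemma \ref{polar}.

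(ii) and (iii) Let $Y$ be a closed subspace, and put $p=\dist(\cdot,Y)$. If $\kappa(p)=0$, then $E/Y$ is separable, so $Y$ is complemented by Lemma \ref{basis}. Otherwise the first inequality of (\ref{concl}), applied to $p/\kappa(p)$, shows that $Y\subset E_\gamma$ for some limit ordinal $\gamma$. Then $Y$ is separable. It is complemented in $E_\gamma$ by Lemma \ref{basis}, and $E_\gamma$ is the image of the bounded projection $\pi_{\gamma,1}$.

(iv) Suppose that there is an uncountable $t$-orthogonal set of nonzero vectors. Rescale its members to have norms in $[1,2]$, and divide it into two uncountable parts. Let $Y$ be the closed span of the first part. That part is a $t$-separated subset of $Y$, and the second part maps injectively onto a $t$-separated subset of $E/Y$. This contradicts (iii).
\end{proof}

\section{A field adapted to the failure of the continuum hypothesis}\label{fieldsect}

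Ingleton's argument \cite{In} extends a functional by one dimension by choosing a point in the intersection of a chain of balls in $K$. To prove Theorem C, we construct a field in which such chains have nonempty intersection for a large set of limiting radii. The set will be so large that any $\aleph_1$ radii can be moved into it by a single rescaling close to $1$.

\subsection{The field}

Assume that $2^{\aleph_0}\geq\aleph_2$. The $\Q$-vector space $\R/\Q$ has dimension $2^{\aleph_0}$, so it has a basis indexed by an ordinal of cofinality $\omega_2$. Let $P\subset\R/\Q$ consist of the nonzero classes whose nonzero coordinate of largest index is positive. Then $0\notin P$ and $P+P\subset P$. Moreover,
\begin{equation}\label{shift}
\text{if }S\subset\R/\Q\text{ and }|S|\leq\aleph_1,\text{ then }g+S\subset P\text{ for some }g\in\R/\Q.
\end{equation}
Indeed, we may take for $g$ a basis vector whose index exceeds all indices occurring in $S$.

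Call a well-ordered subset of $\Q$ \emph{good} if each of its accumulation points in $\R$ has class in $P$. Let $K$ be the set of Hahn series
\[ a=\sum_{q\in\Q}a_qT^q\qquad(a_q\in\Q) \]
with good support, and put $|a|=\exp(-\min\{q\mid a_q\neq0\})$.

\begin{lemma}\label{field}
$K$ is a complete valued field of cardinality $2^{\aleph_0}$ which is not spherically complete. If $B_1\supset B_2\supset\cdots$ are closed balls in $K$ whose radii decrease to $r>0$, and if the class of $-\log r$ lies in $P$, then $\bigcap_nB_n\neq\varnothing$.
\end{lemma}

\begin{proof}
Subsets, finite unions and rational translates of good sets are good. Let $S$ and $S'$ be good. Both are bounded below, so an accumulation point of $S+S'$ has the form $s+s'$ with $s$ and $s'$ in the respective closures, at least one of them being an accumulation point. Each of $s,s'$ is rational or has class in $P$, so the class of $s+s'$ lies in $P$. Thus $S+S'$ is good, and $K$ is a subring of the Hahn field.

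If $|a|<1$, then only finitely many powers of $a$ contribute to $\sum_na^n$ below any given exponent. So this series has good support, and it follows that $K$ is a field. The limit of a Cauchy sequence in $K$ agrees with some term of the sequence below any given exponent, so $K$ is complete. The assertion about cardinality is clear.

Put $a_n=\sum_{j\leq n}T^{-1/j}$. The closed balls with centers $a_n$ and radii $e^{1/(n+1)}$ are nested. The support of any common point would contain all the numbers $-1/j$, and so would accumulate at $0$. Since $0\notin P$, the field $K$ is not spherically complete.

Finally, let $B_n$ have center $b_n$ and radius $e^{-\gamma_n}$, where $\gamma_n$ increases to $\gamma=-\log r$. Let $b$ be the Hahn series which agrees with $b_n$ below $\gamma_n$ for every $n$ and has no exponents $\geq\gamma$. Each accumulation point of its support is either $\gamma$ or an accumulation point of the support of some $b_n$. So $b\in K$, and $b$ lies in every $B_n$.
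\end{proof}

\subsection{Extending functionals}

\begin{proof}[Proof of Theorem C]
Let $K$ be the field above, and let $E$ be the closed span of vectors $x_\alpha$ $(\alpha<\omega_1)$. By Lemma \ref{polar} it suffices to show that every continuous seminorm $p$ is polar. Fix $\theta>1$ and $e$ with $p(e)>0$. After rescaling $p$ we may assume that $p(e)=1$. Set
\[ D_\alpha=Ke+\spn\{x_\xi\mid\xi<\alpha\},\qquad r_\alpha=\dist_p(x_\alpha,D_\alpha). \]
Every coset of $\Q$ is dense in $\R$. So by (\ref{shift}) there is $c\in(1,\theta)$ such that the class of $-\log(cr_\alpha)$ lies in $P$ whenever $r_\alpha>0$.

We construct, by recursion on $\alpha$, compatible functionals $g$ on $D_\alpha$ with $g(e)=1$ and $|g|\leq cp$. Only a successor step with $x_\alpha\notin D_\alpha$ needs an argument. The permissible values of $g(x_\alpha)$ form the intersection of the balls
\[ \{a\in K\mid|a-g(d)|\leq c\,p(x_\alpha-d)\}\qquad(d\in D_\alpha). \]
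Any two of these balls meet, because
\[ |g(d)-g(d')|\leq c\max\{p(x_\alpha-d),p(x_\alpha-d')\}. \]
Hence they form a chain, and the infimum of their radii is $cr_\alpha$. If the infimum is attained, there is a smallest ball. Otherwise the chain has the same intersection as a subsequence whose radii decrease to $cr_\alpha$. That intersection is nonempty by completeness if $r_\alpha=0$, and by Lemma \ref{field} if $r_\alpha>0$.

The recursion therefore defines $g$ on a dense subspace of $E$. Its continuous extension satisfies $g(e)=1$ and $|g|\leq\theta p$, as required.
\end{proof}

\begin{remark}\label{chrem}
The hypothesis of Theorem C is necessary. Let $K$ be any complete field of cardinality $2^{\aleph_0}$ which is not spherically complete. The space $\ell^\infty/c_0$ is nonzero, has cardinality $2^{\aleph_0}$, and has no nonzero continuous functional \cite[Chapter 4]{vR}. Under CH, an enumeration of its unit ball in order type $\omega_1$ exhibits it as a quotient of $c_0(\omega_1)$. The resulting continuous seminorm on $c_0(\omega_1)$ is not polar. Its kernel is not complemented, since the coordinate functionals would separate the points of a complement. Thus CH is equivalent to the statement that $c_0(\omega_1)$ fails to be strongly polar over every such field.
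\end{remark}

\end{document}
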